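# Régularité universelle de l'explosion au bord / Universal regularity of boundary blow-up

Claude

*Autonomous unpublished manuscript*

> **Résumé :** On considère une solution de $\Delta u=f(u)$ qui explose au bord d'un domaine de classe $C^{k+\alpha}$, $k\ge2$. On suppose seulement que $f$ est continue, positive ou nulle à l'infini, et vérifie la condition de Keller–Osserman. Les surfaces de niveau de $u$ sont alors uniformément de classe $C^{k+\alpha}$ jusqu'au bord.

> **Abstract:** Consider a solution of $\Delta u=f(u)$ which blows up on the boundary of a $C^{k+\alpha}$ domain, $k\ge2$. We only assume that $f$ is continuous, is nonnegative at infinity, and satisfies the Keller–Osserman condition. We prove that the level sets of $u$ are uniformly $C^{k+\alpha}$ up to the boundary. We then determine exactly the nonlinearities for which the generalized hyperbolic radius is $C^{2+\alpha}$, and justify boundary expansions of every order. The main tool is a Schauder estimate whose constant does not depend on $f$.

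## 1. Introduction

Fix a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, of class $C^{k+\alpha}$, where $k\ge2$ and $0<\alpha<1$, and write $d$ for the distance to $\partial\Omega$. We study the solutions $u\in C^2(\Omega)$ of
$$\Delta u=f(u),\qquad u\to+\infty\ \text{ as }d\to0.\tag{1}$$
The function $f$ is continuous, $f\ge0$ on some $[t_0,\infty)$, and $F$ is a primitive with $F(t_0)>0$. We impose the Keller–Osserman condition [12, 19], the usual necessary condition for blow-up:
$$\psi(t):=\int_t^\infty(2F)^{-1/2}<\infty\qquad(t\ge t_0).$$
No monotonicity, convexity or regularity of growth is assumed. Problem (1) may have many solutions, and $u$ is any one of them.

Near $\partial\Omega$, let $v=\psi(u)$. For $f=4e^{2u}$ and $F=2e^{2u}$, $2v$ is the hyperbolic radius $e^{-u}$.

To measure level sets, fix a smooth hypersurface $\Sigma$, $C^2$-close to $\partial\Omega$, with normal coordinates $(x,\rho)\in\Sigma\times(-3\rho_0,3\rho_0)$ in which $\Omega=\{\rho>h_0(x)\}$ and $|h_0|<\rho_0$. The norm of $C^\sigma(\Sigma)$ is written $\|\cdot\|_\sigma$.

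**Theorem 1.1.** *The function $v$ is $C^1$ up to the boundary, where $\nabla v$ is the inner unit normal. For some $S>0$, the sets $\{v=s\}$, $0<s\le S$, are graphs $\rho=h(x,s)$, and*
$$\sup_{0<s\le S}\big(\|h(\cdot,s)\|_{k+\alpha}+\|h_s(\cdot,s)\|_{k-1+\alpha}\big)<\infty .$$
*For $k=2$, one can choose $S$ so that this bound depends only on $\Omega$ and $\alpha$.*

By interpolation, $\|h(\cdot,s)-h_0\|_k=O(s^\alpha)$, so the exponent $k+\alpha$ cannot be improved. The nonlinearity only affects smoothness across the level sets. To describe this effect, let
$$G(t)=\int_{t_0}^t\sqrt{2F},\qquad \beta(\psi(t))=\frac{2f(t)G(t)}{(2F(t))^{3/2}} .$$

**Theorem 1.2.** *The function $v$ is $C^{2+\alpha}$ (resp. $C^2$, $C^{1,1}$) up to the boundary if and only if $\beta(s)$ is $C^\alpha$ (resp. continuous, bounded) up to $s=0$.*

**Theorem 1.3.** *Let $H$ be the sum of the principal curvatures of $\partial\Omega$ at the nearest point, positive for a ball. Uniformly as $d\to0$,*
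$$|\nabla u|^2=2F(u)-2\big(H+o(1)\big)G(u),\qquad d=\psi(u)+\big(H+o(1)\big)\int_u^\infty\frac{G}{(2F)^{3/2}} .$$

Theorem 7.1 gives expansions of all orders. Theorem 7.2 shows that Theorem 1.1 is false for $k=1$.

*Remark 1.* Kichenassamy [13] proved that the hyperbolic radius of a plane $C^{2+\alpha}$ domain is $C^{2+\alpha}$, as conjectured in [3], and proposed the extension to general nonlinearities. He treated the Loewner–Nirenberg equation in [14]; for smooth boundaries see [1, 17]. Both of his theorems follow from Theorem 1.2: $\beta$ is affine for the exponential, and equals $c_1-c_2s^{(p+3)/(p-1)}$ for $F=t^{p+1}/(p+1)$. For $f=t^2(1+\sin t)$, by contrast, $v$ is $C^{1,1}$ and is never $C^2$.

*Remark 2.* Under additional hypotheses on $f$, the leading behavior of $\nabla u$ is studied in [4, 15], and the curvature term in [2, 5, 20]. For arbitrary $f$, the relation $v\sim d$ is in [9]. The closest work is that of Costin and Dupaigne [7]. They obtained expansions of all orders in the ball, by comparison with radial solutions, and their gradient estimates require $f+Kt$ to be increasing.

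*Remark 3.* If $\partial\Omega$ has positive curvatures, so do the nearby level sets, whatever $f$ may be. Information of this kind is the boundary step of the convexity method of [6].

Let $\phi=\psi^{-1}$, $\omega=2F(\phi)=\phi'^2$ and $b=-\omega'/\omega$. Then (1) becomes
$$\Delta v=\tfrac12\,b(v)\,\big(|\nabla v|^2-1\big),\qquad v=0\ \text{ on }\partial\Omega.\tag{2}$$
In [13], $b=2/s$ and the equation is Fuchsian. Here we only know that $b$ is continuous, $b\ge0$, and $\int_0\sqrt\omega=\infty$. There is thus no natural scaling, and we look for estimates which do not involve the size of $b$.

## 2. Outline of the proof

We use a partial hodograph transformation, as in [16]. Given $h(x,s)$ with $h_s>0$, define $V$ by $V(x,h(x,s))=s$. Write $\partial$ for derivatives in $x$, and set
$$Z=(h,\partial h,h_s),\qquad W=(1+|\partial h|^2)^{1/2},\qquad y=|\nabla V|^2=W^2/h_s^2 .$$
Here $|\partial h|$ is computed in the metric of $\{\rho=\text{const}\}$ at $\rho=h$. Applying $\Delta$ to the identity $\rho=h(x,V)$ gives
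$$\mathcal E(h):=-\frac{h_s}{y}\Big[\Delta V-\frac b2(y-1)\Big]=\mathcal Ah+a^0-b(s)B,\qquad B=\frac12\Big(\frac{h_s^3}{W^2}-h_s\Big).$$
The operator $\mathcal A=\partial_s^2+2a^i\partial_i\partial_s+a^{ij}\partial_{ij}$ is elliptic, and $a^0,a^i,a^{ij}$ are smooth functions of $(x,Z)$ which do not depend on $b$.

Let $X=\nabla V/|\nabla V|^2$, and let $H$ now denote the mean curvature of the level sets. Then $2\Delta V=Xy-2H\sqrt y$, whence
$$\partial_s\big(\omega(y-1)\big)=\omega\Big(\mathcal H-\frac{2y}{h_s}\mathcal E(h)\Big),\qquad \mathcal H=\mathcal H[h,y]=2H\sqrt y+\frac{\langle\partial h,\partial y\rangle}{W\sqrt y}.\tag{3}$$

We call $h$ *admissible* if $h_s>0$, $|h|\le2\rho_0$, $|\partial h|\le1+\sup|\partial h_0|$ and $|y-1|\le1/4$. Then $Z$ stays in a fixed compact set, and
$$B_{h_s}=\tfrac12(3/y-1)\ge7/10 .$$
Finally, put $N_\sigma(h)=\sup_s(\|h\|_\sigma+\|h_s\|_{\sigma-1})$.

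We begin by solving (2) in a collar, with $|\nabla V|$ prescribed on its inner side (sections 3 and 4).

**Theorem 2.1.** *For each $K$, there are $S_0>0$ and $C$, independent of $b$, with the following property. Let $S\le S_0$, and let $\eta\in C^{k-1+\alpha}(\Sigma)$ satisfy $\|\eta\|_{1+\alpha}\le K$ and $|\eta-1|\le1/8$. Then there is an admissible $h\in C^2(\Sigma\times(0,S])$, continuous up to $s=0$, such that*
$$\mathcal E(h)=0,\quad h(\cdot,0)=h_0,\quad y(\cdot,S)=\eta,\quad N_{2+\alpha}(h)\le C,\quad N_{k+\alpha}(h)<\infty .$$

By (3), $|y-1|\le \omega(s)^{-1}\big(\omega(S)+C\int_s^S\omega\big)$. This tends to $0$ with $s$ by dominated convergence, since $\omega(s)$ increases to infinity. The function $V$ is therefore $C^1$ up to $\partial\Omega$, with unit gradient there.

Fix one such solution with $\eta=1$, and denote its data by $\bar h,\bar y,\bar v$. It is close to $v$ (section 5):

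**Theorem 2.2.** *For every $\theta\in(0,1)$, $\ |\rho-\bar h(x,v)|=O\big(v\,\omega(v)^{-\theta}\big)$ near $\partial\Omega$.*

From this we extract a sequence of regular levels (section 6).

**Theorem 2.3.** *There are $K=K(\Omega,\alpha)$ and a sequence $S\to0$ with the following property. For $s$ near $S$, the sets $\{v=s\}$ are the graphs of a $C^2$ function $h(x,s)$ with $h_s>0$. The function $y(\cdot,S)$ is smooth, $\|y(\cdot,S)\|_{1+\alpha}\le K$, and $y(\cdot,S)\to1$ uniformly.*

One regular level is enough (section 5):

**Theorem 2.4.** *Let $S$ be a small term of this sequence, and let $\tilde h$ be given by Theorem 2.1 for $\eta=y(\cdot,S)$. Then $\{v=s\}$ is the graph of $\tilde h(\cdot,s)$ for $0<s\le S$.*

Theorems 2.1 and 2.4 together give Theorem 1.1. The other results are derived from it in section 7.

## 3. Schauder estimates independent of the nonlinearity

In this section, $C$ depends only on $\Omega$, $\Sigma$ and $\sigma$, while $C_M$ may also depend on $M$. Neither depends on $b$. The function $\omega$ is any positive solution of $\omega'=-b\omega$.

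**Theorem 3.1.** *Let $\sigma>2$ be a non-integer. Let $b\ge0$ be smooth on $[0,S]$, and let $h$ be smooth and admissible on $\Sigma\times[0,S]$, with $N_2(h)\le M$. If $S\le S_0(\Omega,\sigma,M)$, then*
$$N_\sigma(h)\le C\mathcal D,\qquad \mathcal D:=1+\|h(\cdot,0)\|_\sigma+\|y(\cdot,S)\|_{\sigma-1}+\sup_s\|\mathcal E(h)\|_{\sigma-2}.$$

Proofs of Schauder estimates by the maximum principle go back to Brandt, and proofs by mollification to Trudinger. We combine the two, treating the scale of mollification as one of the variables in the maximum principle.

*Proof.* Let $\mathcal N=1+N_\sigma(h)$, $A=\sup_s\|h\|_\sigma$ and $r_0=S^{1/(2\sigma)}$.

*Step 1: mollification.* Cover $\Sigma$ by finitely many charts $\{|x|<4\}$ such that the sets $\{|x|<1/2\}$ still cover it. Let $\chi$ be a cut-off equal to $1$ for $|x|\le3$, let $\gamma_r$ be the Gaussian of variance $r^2$, and let $m$ be the integer in $(\sigma,\sigma+1)$. For any derivative $\partial^m$ of order $m$, put
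$$Q_r\varphi=r^m\partial^m\gamma_r*(\chi\varphi),\qquad |x|\le2,\quad 0<r\le1 .$$
We use four standard facts, in which $\tau\in(0,m)$ is not an integer.

* If $|\varphi|\le K$, and $\varphi(x')$ differs from a polynomial of degree $<m$ by at most $K|x'-x|^\tau$, then $|Q_r\varphi(x)|\le CKr^\tau$.
* Conversely, $\|\varphi\|_\tau\le C\|\varphi\|_0+C\sup r^{-\tau}|Q_r\varphi(x)|$. The supremum is over all charts, all $\partial^m$, $|x|\le1$ and $r\le1$.
* $Q_r$ commutes with $\partial$ up to an error $O(r^m\|\varphi\|_0)$.
* If $P$ is smooth, then $\|P(\cdot,Z)\|_\tau\le C(1+\|Z\|_\tau)$ for $Z$ with values in a fixed compact set.

Let $a=P(\cdot,Z)$, and let $\varphi$ be a component of $\partial Z$. Multiplying Taylor expansions at $x$, we see that $(a-a(x))\varphi$ differs from a polynomial of degree $<\sigma-1$ by at most
$$C\Big(\|a\|_1\|\varphi\|_{\sigma-2}+\sum_{0\le i<\sigma-2}\|a\|_{\sigma-1-i}\|\varphi\|_i\Big)|x'-x|^{\sigma-1}.$$
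By interpolation, the bracket is at most $C(\|a\|_1\|\varphi\|_{\sigma-2}+\|a\|_{\sigma-1}\|\varphi\|_0)\le C_M\mathcal N$. Hence
$$|Q_r(a\varphi)-a\,Q_r\varphi|\le C_M\mathcal Nr^{\sigma-1}.\tag{4}$$

The gradient of $x'\mapsto P(x',Z(x'))-P_Z(x,Z(x))Z(x')$ is the sum of a $C^{\sigma-1}$ function and of products of the type just considered. Integrating its expansion gives
$$|Q_r[P(\cdot,Z)]-P_Z\,Q_rZ|\le C_M\mathcal Nr^{\sigma}.\tag{5}$$

Let $\Phi=\pm Q_rh$. Applying (4) to $\mathcal Ah$, and (5) to $B$, we obtain
$$\mathcal A\Phi=b\,\big(B_{h_s}\Phi_s+B_{\partial h}\cdot\partial\Phi+e_1\big)+e_0,\tag{6}$$
$$|e_1|\le C_M\mathcal Nr^\sigma,\qquad |e_0|\le(C\mathcal D+C_M\mathcal Nr)\,r^{\sigma-2}.$$
Applying (5) to $y$, we obtain
$$|\Phi_s|\le C|\partial\Phi|+C\mathcal Dr^{\sigma-1}+C_M\mathcal Nr^\sigma\qquad\text{for }s=S.\tag{7}$$
Since $\gamma_r$ is Gaussian,
$$r\Phi_r=m\Phi+r^2\Delta_x\Phi.\tag{8}$$

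*Step 2: estimate of $h$.* Since $|h-h(\cdot,0)|\le CS$, we have $|\Phi|\le C\mathcal Dr^\sigma$ if $s=0$ or $r\ge r_0$. Let $\Lambda\ge0$ be the least number such that $\Phi\le r^\sigma\Theta$ for $|x|\le2$, $0\le s\le S$, $0<r\le r_0$, where
$$\Theta=\Lambda+\mathcal N\big[L_1(|x|^2-1)_+^3+sS^{-1/2}\big]+L_2\mathcal D\,e^{(s-S)/r}.$$
The constants $L_1,L_2$ are large and independent of $M$. We claim that
$$\Lambda\le C\mathcal D+C_M\mathcal Nr_0 .$$

Assume $\Lambda>0$. As $h$ is smooth, $r^{-\sigma}\Phi\to0$ uniformly when $r\to0$, so $\Phi=r^\sigma\Theta$ at some point. Since $|\Phi|\le C\mathcal Nr^\sigma$, this point has $|x|<2$ if $L_1$ is large. There $|\partial\Phi|\le C\mathcal Nr^\sigma$.

If $s=0$ or $r=r_0$, the claim holds. Otherwise,
$$\Phi_s\ge r^\sigma\Theta_s=\mathcal NS^{-1/2}r^\sigma+L_2\mathcal Dr^{\sigma-1}e^{(s-S)/r}.$$
For $L_2$ large and $S$ small, this excludes $s=S$, by (7). It also makes the factor of $b$ in (6) nonnegative, so that $\mathcal A\Phi\ge e_0$.

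The Hessian of $\Phi-r^\sigma\Theta$ in $(x,s)$ is nonpositive at this point. Ellipticity then gives $\mathcal A(\Phi-r^\sigma\Theta)\le C^{-1}\Delta_x(\Phi-r^\sigma\Theta)$, and therefore
$$r^2\Delta_x\Phi\ge-(C\mathcal D+C_M\mathcal Nr)\,r^\sigma .$$
On the other hand, $\Phi_r=\partial_r(r^\sigma\Theta)$ and $r\Theta_r\le L_2\mathcal D$. Thus (8) yields
$$r^2\Delta_x\Phi\le\big(L_2\mathcal D-(m-\sigma)\Lambda\big)r^\sigma .$$
The last two inequalities prove the claim. Since $\Theta\le\Lambda+\mathcal NS^{1/2}+L_2\mathcal D$ for $|x|\le1$, it follows that
$$A\le C\mathcal D+C_M\mathcal Nr_0.\tag{9}$$

*Step 3: estimate of $h_s$.* Put
$$q=W\Big(1+\frac{\omega(S)}{\omega(s)}\big(y(\cdot,S)-1\big)\Big)^{-1/2}.$$
Then $\|q\|_{\sigma-1}\le C(\mathcal D+A)$. Since $\omega$ is nonincreasing, (3) gives $|h_s-q|\le C_M\mathcal D(S-s)$. For small $S$, we conclude that $|\Phi_s|\le C(\mathcal D+A)r^{\sigma-1}$ if $s=S$ or $r\ge r_0$.

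For $r\le r_0$, fix $x$ and read (6) as $\Phi_{ss}=bB_{h_s}(\Phi_s+e)+e'$, where
$$|e|\le E:=(CA+C_M\mathcal Nr)r^{\sigma-1},\qquad |e'|\le E':=(C\mathcal D+C\mathcal N+C_M\mathcal Nr)r^{\sigma-2}.$$
As $b\ge0$, we have $\partial_s|\Phi_s|\ge-E'$ wherever $|\Phi_s|>E$.

Let $0<\mu<1$. If $|\Phi_s(s)|>E+\mu rE'$, then on $[s,s+\mu r]\cap[0,S]$ the function $\Phi_s$ keeps its sign and has modulus at least $|\Phi_s(s)|-\mu rE'$. This interval either contains $S$ or has length $\mu r$. In every case,
$$|\Phi_s(s)|\le E+\mu rE'+|\Phi_s(S)|+\frac{2}{\mu r}\sup|\Phi| .$$
Hence $\mathcal N\le C(\mathcal D+A)/\mu+(C\mu+C_Mr_0)\mathcal N$. Fix $\mu$ so that $C\mu\le1/4$, insert (9), and take $S$ small. ∎

## 4. A model problem in a collar

We need barriers which depend on $s$ alone. Let $h$ be admissible with $N_2(h)\le M$, and let $\varepsilon>0$ be small. Suppose that $\zeta(s)$ satisfies
$$0\le\zeta\le\varepsilon\zeta',\qquad 0<\zeta'\le\varepsilon.\tag{10}$$
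Since the coefficient of $h_{ss}$ in $\mathcal E$ is $1$, the mean value theorem gives
$$\pm\big[\mathcal E(h\pm\zeta)-\mathcal E(h)\big]\le\zeta''+C_M\zeta'-b\,(B_{h_s}-C\varepsilon)\,\zeta'.\tag{11}$$
The basic example is
$$\zeta_T(s)=T+s-\frac{s^2}{4T},\qquad 0\le s\le T.$$
It satisfies $T\le\zeta_T\le2T$, $\frac12\le\zeta_T'\le1$ and $\zeta_T''=-1/(2T)$. If $T$ is small and $0<\lambda\le\varepsilon$, then $\lambda\zeta_T$ satisfies (10) and makes the right side of (11) negative.

*Proof of Theorem 2.1.* Suppose first that $h_0$, $\eta$ and $b$ are smooth, the last on $[0,S]$. Let $h^*$ describe the hypersurfaces parallel to the graph of $h_0$. The associated function $V$ is the distance to that graph. Hence $y^*=1$, and both $N_{2+\alpha}(h^*)$ and $\sup_s\|\mathcal E(h^*)\|_\alpha$ are controlled by $\|h_0\|_{2+\alpha}$, whatever $b$ is. For $0\le t\le1$, consider
$$\mathcal E(h)=(1-t)\mathcal E(h^*),\qquad h(\cdot,0)=h_0,\qquad y(\cdot,S)=1+t(\eta-1).$$
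For $\sigma=2+\alpha$, the data satisfy $\mathcal D\le\mathcal D_0(\Omega,K)$. Choose $M$ larger than $C\mathcal D_0$ and than $N_2(h^*)$, and then take $S$ small.

Let $\mathcal T$ be the set of those $t$ for which there is a smooth admissible solution with $N_2\le M$. It contains $0$. For any such solution, Theorem 3.1 and (3) give
$$N_2\le C\mathcal D_0<M,\qquad \|h-h_0\|_1\le MS,\qquad |y-1|\le\tfrac18+C_M\mathcal D_0S .$$
All the constraints therefore hold strictly.

The linearized problem is elliptic, with a Dirichlet condition at $s=0$ and an oblique condition at $s=S$. The linearizations of $\mathcal E$ and of $y$ are both negative on the positive function $\zeta_S$, and $\partial y/\partial h_s<0$. After division by $\zeta_S$, the maximum principle gives injectivity, hence invertibility by the Fredholm alternative [10, §6.7]. Thus $\mathcal T$ is open.

For fixed $b$, the equation bounds $h_{ss}$, so the solutions are bounded in $C^2$. The $W^{2,p}$ estimates for $\partial h$, followed by Schauder estimates, bound all their derivatives. Thus $\mathcal T$ is closed, and $1\in\mathcal T$. Theorem 3.1 with $\sigma=k+\alpha$ then bounds $N_{k+\alpha}$, again independently of $b$.

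In general, approximate $h_0$ and $\eta$ by smooth functions with bounded norms. Approximate $b$ by smooth nonnegative functions, locally uniformly on $(0,S]$. The solutions are uniformly Lipschitz, and $h_{ss}$ is locally bounded for $s>0$. By interpolation, $\partial^2h$ and $\partial h_s$ are locally equicontinuous there, and so is $h_{ss}$ by the equation. A subsequence converges to the required solution. ∎

## 5. Comparison with sub- and super-solutions

Let $U_T=\{0<v\le T\}$. Since $u$ is bounded on compact sets, $U_T$ shrinks to $\partial\Omega$ as $T\to0$.

Replacing $2F$ by $2F+\lambda$ preserves the form of (2). Indeed, if $\Gamma(0)=0$ and $\Gamma'=(1+\lambda/\omega)^{-1/2}$, then
$$\Delta\Gamma(v)=\tfrac12\,b\,\Gamma'\,\big(|\nabla\Gamma(v)|^2-1\big).\tag{12}$$

**Lemma 5.1** (cf. [9]). *$v/d\to1$ at the boundary.*

*Proof.* Take $T$ so small that $|\Delta d|\le K$ and $d\le\delta<1/(2K)$ on $U_T$. Put $d_\pm=(d\pm Kd^2)/(1\pm2K\delta)$. Then $\pm\Delta d_\pm>0$ and $|\nabla d_+|\le1\le|\nabla d_-|$.

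By (12), $d_--\Gamma(v)$ has no interior minimum. It vanishes on $\partial\Omega$, and is positive on $\{v=T\}$ if $\lambda$ is large. Hence $\Gamma(v)\le d_-$.

Now take instead $\Gamma'=1+\lambda/\omega$. Then $\Gamma''=b(\Gamma'-1)\le\frac12b\,\Gamma'(\Gamma'^2-1)$, so (12) holds with the sign $\le$. Thus $d_+-\Gamma(v)$ has no interior maximum, and $d_+\le\Gamma(v)$ for large $\lambda$.

In both cases $\Gamma(s)/s\to1$ as $s\to0$, and $\delta$ is arbitrarily small. ∎

The next lemma compares functions only at points where they are equal. This is why $f$ need not be monotone.

**Lemma 5.2.** *Let $h$ be given by Theorem 2.1 on an interval containing $(0,T]$, and put $w=\rho-h(x,v)$. Suppose that $\zeta$ satisfies (10) and makes the right side of (11) negative. Then $\pm w-\zeta(v)$ has no local maximum equal to $0$ in $\{0<v<T\}$.*

*Proof.* Take the sign $+$, and let $V$ be associated with $h+\zeta$. Near such a point $V\le v$, with equality at the point. There $\nabla V=\nabla v$ and $\Delta V\le\Delta v$, so $\mathcal E(h+\zeta)\ge0$. This contradicts (11). The other sign is symmetric. ∎

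*Proof of Theorem 2.2.* The function $w=\rho-\bar h(x,v)$ is comparable to $\bar v-v$, hence is $o(v)$ by Lemma 5.1. Since $\bar y\to1$, we can choose $\varepsilon$, and then a small $T$, so that $B_{h_s}-C\varepsilon\ge\theta$ for $s\le T$, and $|w|\le\varepsilon T/8$ on $U_T$.

With $C_M$ as in (11), define $\zeta$ by
$$\zeta(0)=0,\qquad \zeta'=\frac\varepsilon2\,\frac{e^{-C_Ms}}{1+\omega^\theta/\mu}.$$
Then $\zeta''\le(\theta b-C_M)\zeta'$ and $\zeta\le2T\zeta'$. Fix $\mu$ so large that $\zeta(T)>\varepsilon T/8$.

Let $\lambda\in[0,\varepsilon/8]$ be the least number such that $|w|\le(\zeta+\lambda\zeta_T)(v)$ on $U_T$. If $\lambda>0$, equality holds at a point where $0<v<T$, contrary to Lemma 5.2. Hence $|w|\le\zeta(v)\le\varepsilon\mu\,v\,\omega(v)^{-\theta}$. ∎

*Proof of Theorem 2.4.* Let $w=\rho-\tilde h(x,v)$. Along the sequence $S\to0$, $N_2(\tilde h)$ stays bounded. By (3), both $\tilde h_s$ and $\bar h_s$ equal $W(x,h_0,\partial h_0)+o(1)$ on $(0,S]$. With Theorem 2.2, this gives
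$$\lambda:=\sup_{U_S}\frac{|w|}{\zeta_S(v)}=o(1).$$

Suppose $\lambda>0$. By Lemma 5.2, the supremum is attained on $\{v=S\}$. Near that set, $w=h-\tilde h$, with $h$ as in Theorem 2.3. At the point of contact,
$$\partial h=\partial\tilde h,\qquad |h-\tilde h|\le2\lambda S,\qquad |h_s-\tilde h_s|\ge\lambda/2 .$$
But both functions satisfy $h_s=W/\sqrt\eta$ for $s=S$, so $|h_s-\tilde h_s|\le C\lambda S$. This is impossible for small $S$.

Thus $w=0$. Since each line $x=\text{const}$ meets each set $\{v=s\}$, the theorem follows. ∎

## 6. Interior regularity on selected layers

Even where $\omega$ varies little, $b$ may have arbitrarily high peaks. We therefore need a gradient estimate which involves only $\int b$. Its proof uses the improvement-of-flatness scheme of [8, 21] and the doubling of variables of [11].

**Lemma 6.1.** *Let $v\in C^2(\overline{B_1})$ solve the equation in (2), with $v(0)=0$ and $b\ge0$. Suppose that the integral of $b$ over the range of $v$ is at most $\delta$, and that $|v-e\cdot z|\le\delta$ for a unit vector $e$. If $\delta\le\delta(n)$, then $|\nabla v(0)-e|\le C(n)\delta$.*

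*Proof. Step 1.* We claim that there are $\vartheta\in(0,1/2)$, $\delta_0$ and $C$ with the following property. If $\int b\le\delta_0$ and $|v-e\cdot z|\le\varepsilon\le\delta_0$, then
$$|v-\xi\cdot z|\le\varepsilon\vartheta/4\ \text{ in }B_\vartheta,\quad\text{for some }\xi\text{ with }|\xi-e|\le C\varepsilon.\tag{13}$$
Consider a sequence with $\varepsilon\to0$ and $\int b\le\delta\to0$. By Taylor's formula, it suffices to show that a subsequence of $w=(v-e\cdot z)/\varepsilon$ converges uniformly in $B_{1/2}$ to a harmonic function.

We have $\Delta w=b(v)\big(e\cdot\nabla w+\frac\varepsilon2|\nabla w|^2\big)$. Let $\Psi''=b$ with $\Psi(0)=\Psi'(0)=0$, and put $w^\pm=w\pm\delta^{-1/2}\Psi(v)$. Then $|\Psi'|\le\delta$ and $|w^\pm-w|\le2\sqrt\delta$.

Fix $R$. Far enough in the sequence, $|\nabla w^\pm|\le R$ implies $|\nabla w|\le2R+1$ and $|\nabla v|\ge1/2$. At such points,
$$\pm\Delta w^\pm\ge b(v)\big(\tfrac14\delta^{-1/2}-C(R)\big)\ge0.\tag{14}$$

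For $z_0\in B_{1/2}$, suppose that
$$w^+(z)-w^-(z')-L\big(1-e^{-|z-z'|}\big)-16\big(|z-z_0|^2+|z'-z_0|^2\big)-4\sqrt\delta$$
has a positive maximum. It is attained at interior points $z\ne z'$, where the gradients of $w^+$ and $w^-$ are at most $L+48$. Let $e_1,\dots,e_n$ be orthonormal, with $e_1$ parallel to $z-z'$. Adding the second derivatives in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$, and using (14), we find
$$0\le\Delta w^+(z)-\Delta w^-(z')\le-4Le^{-2}+64n .$$
This is false for large $L=L(n)$.

Taking $z_0=z$, we get $|w(z)-w(z')|\le C|z-z'|+o(1)$ in $B_{1/2}$. A subsequence thus converges uniformly. By (14), the limit is harmonic in the viscosity sense, hence harmonic.

*Step 2.* Normalize $\omega(0)=1$, and use (12) with $\lambda=|\xi|^2-1$. Then $\Gamma'=|\xi|^{-1}+O(\varepsilon\delta_0)$. If $\delta_0$ is small, (13) shows that $\vartheta^{-1}\Gamma(v(\vartheta z))$ is within $\varepsilon/2$ of $\xi\cdot z/|\xi|$ in $B_1$. This function solves an equation of the same form, with $\int b$ multiplied by at most $\sup\Gamma'^2\le1+C\varepsilon$.

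We may therefore iterate with $\varepsilon=2^{-j}\delta$. The total change in the unit vector is $O(\delta)$, and the product of the factors $\Gamma'$ is $1+O(\delta)$. Hence $|v-e\cdot z|\le C\delta\vartheta^j$ in $B_{\vartheta^j}$ for all $j$. ∎

*Proof of Theorem 2.3.* Let $\delta>0$ be small, depending only on $\Omega$. Fix $\theta\in[3/4,1)$ such that $1+2\theta^2>2+\alpha$.

*Step 1: choice of the layer.* We argue as in Borel's growth lemma. Since $\int_0\sqrt\omega=\infty$, there are arbitrarily small $s_0$ with $\omega(s_0)\ge s_0^{-2\theta}$. Choose $s_j\downarrow0$ with $\omega(s_j)=e^{j\delta}\omega(s_0)$. The differences $s_j-s_{j+1}$ add up to $s_0$, so for some $j$,
$$8r:=s_j-s_{j+1}\ge(1-e^{-\delta/4})\,e^{-j\delta/4}s_0 .$$
Let $S$ be the midpoint of $[s_{j+1},s_j]$. The integral of $b$ over this interval is $\delta$. If $s_0$ is small, Theorem 2.2 gives
$$|\rho-\bar h(x,v)|\le Cs_0^{1+2\theta^2}e^{-j\delta\theta}\le r^{2+\alpha}\qquad\text{where }|v-S|\le4r.\tag{15}$$

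*Step 2: the level sets are graphs.* Let $|v(p)-S|\le2r$. By (15), the bound $|\nabla\bar v|\le9/8$ and continuity, the closed ball $B(p,r)$ lies in $\{|v-S|<4r\}$. In this ball, $v$ is within $o(r)$ of an affine function with unit gradient. After scaling, Lemma 6.1 gives
$$|\nabla v-\nabla\bar v|\le C\delta\qquad\text{on }\{|v-S|\le2r\}.$$
In particular $v_\rho>0$ there. Each line $x=\text{const}$ therefore meets each of these level sets exactly once. This defines a $C^2$ solution $h$ of $\mathcal E(h)=0$, with $|Z-\bar Z|\le C\delta$.

*Step 3: tangential derivatives.* In the variables $(x,s)$, the energy $\int|\nabla u|^2+2F(u)$ becomes
$$\iint\omega(s)\Big(\frac{W^2}{h_s}+h_s\Big)\mathsf m(x,h)\,dx\,ds,$$
where $\mathsf m$ is the volume density. The integrand is strictly convex in $Dh=(\partial h,h_s)$.

Dilate $x$, $s$ and $h$ by $1/r$ about a point of $\{v=S\}$, and normalize $\omega(S)=1$. On a cylinder of unit size, $h$ and $\bar h$ then solve the Euler–Lagrange equation
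$$\operatorname{div}\big(\omega(s)\,\mathbf a(x,h,Dh)\big)=\omega(s)\,a(x,h,Dh),$$
where the derivatives of $\mathbf a$ and $a$ are uniformly bounded. The matrix $\omega\,\mathbf a_{Dh}$ is within $C\delta$ of a constant positive matrix. For small $\delta$, the linearized operators thus satisfy interior $W^{1,q}$ estimates for $2\le q\le 5n$, by [18].

Differentiation in $x$ does not affect $\omega$. Taking difference quotients on shrinking cylinders, and using Hölder's inequality, we bound $\partial^iDh$ and $\partial^iD\bar h$ in $L^{5n/i}$, successively for $i=1,2,3$.

The difference $w=h-\bar h$ solves a linear equation of the same type. Its coefficients are $\omega$ times smooth functions of $(x,Z,\bar Z)$. The same argument gives
$$\|\partial^iDw\|_{L^{5n/(i+1)}}\le C\sup|w|\le Cr^{1+\alpha},\qquad 0\le i\le3 .$$
By (3), $\partial_s(\omega(y-\bar y))=\omega(\mathcal H-\bar{\mathcal H})$, and $\mathcal H$ involves only $Z$ and $\partial Z$. So, for $i\le2$, the function $\omega\,\partial^i(y-\bar y)$ is $O(r^{1+\alpha})$ in $W^{1,5n/4}$, hence in $L^\infty$. In the original variables,
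$$|\partial^i(y-\bar y)(\cdot,S)|\le Cr^{1+\alpha-i},\qquad i=0,1,2 .$$
Therefore $\|y(\cdot,S)\|_{1+\alpha}\le\|\bar y(\cdot,S)\|_{1+\alpha}+C\le K$, and $y(\cdot,S)\to1$.

Finally, the coefficients are continuous, so local $W^{1,q}$ regularity holds for every finite $q$. Repeating the differentiation shows that $y(\cdot,S)$ is smooth. ∎

This completes the proof of Theorem 1.1.

## 7. Expansions and optimal regularity

By Theorem 1.1 and interpolation, $\partial^2h$ is $C^\alpha$ in $(x,s)$ up to $s=0$, and so is $H$. Likewise, $\partial y$ is continuous up to $s=0$. The field $X$ is uniformly Lipschitz in $x$, so the gradient lines of $v$, parametrized by $s$, give bi-Lipschitz coordinates on the closed collar.

Put $I=G\circ\phi$ and $\ell=I/\omega$. Then $I'=-\omega$, $\beta=b\ell$ and $\ell'=\beta-1$. As $s\to0$, we have $I\to\infty$ and $\ell\to0$. Define
$$J=\frac{1-y}{2\ell},\qquad E=H\sqrt y .$$
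Equation (2) gives $X(\omega(y-1))=2\omega E$. Integrating along gradient lines, we obtain
$$\Delta v=-\beta J,\qquad J(s)=\frac{I(S)}{I(s)}J(S)+\frac1{I(s)}\int_s^S\omega E.\tag{16}$$
In particular, $J$ extends continuously to $\partial\Omega$, with value $H$.

*Proof of Theorem 1.3.* The first formula is the identity $|\nabla u|^2=\omega y=\omega-2IJ$.

For the second, let $H_0$ be the value of $H$ at a boundary point, let $\varepsilon>0$, and put $v_\pm=v+(H_0\pm\varepsilon)\int_0^v\ell$. Since $|\nabla v|=1-(H+o(1))\ell$, we have $|\nabla v_-|\le1\le|\nabla v_+|$ in a neighborhood of uniform size. Integration along the shortest segment to $\partial\Omega$ gives $v_-\le d$, and integration along a gradient line gives $d\le v_+$. Finally, $\int_0^v\ell=\int_u^\infty G(2F)^{-3/2}$. ∎

*Proof of Theorem 1.2.* In a frame adapted to the level sets, every entry of the Hessian of $v$, except the purely normal one, is determined by $Z$, $\partial^2h$ and $\partial y$. These entries are therefore continuous up to $\partial\Omega$. So $v$ is $C^2$ (resp. $C^{1,1}$) if and only if $\beta J$ is continuous (resp. bounded). Since $H>0$ at some point of $\partial\Omega$, this settles two of the three cases.

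For the third, either hypothesis makes $\beta$ continuous at $0$. We show that $J$ is then $C^\alpha$. Since $Xy=2\Delta v+2E$ is bounded, $y$ is Lipschitz, and so $E\in C^\alpha$. By (16), $J$ is uniformly $C^\alpha$ across the gradient lines. It remains to work along one line.

We have $0\le\ell'(0)\le1$. Indeed, if $\ell'(0)>1$, then $sb=s(1+\ell')/\ell$ would have a limit smaller than $2$, and $\sqrt\omega$ would be integrable. Fix $\gamma\in(\alpha,1)$, and reduce $S$ so that $|\ell'|\le1/\gamma$. For $s\le t\le S$,
$$\frac{I(t)}{I(s)}=\exp\Big(-\int_s^t\frac1\ell\Big)\le\Big(1+\frac{t-s}{\gamma\ell(s)}\Big)^{-\gamma}.$$
Since $\gamma>\alpha$, (16) now gives $|J-E|\le C\ell^\alpha$ for $s\le S/2$. As $\ell J'=J-E$, we also have $|J'|\le C\ell^{\alpha-1}$.

Let $s<t\le S/2$. If $t-s\le\gamma\ell(s)/2$, then $\ell\ge\ell(s)/2$ on $[s,t]$, and we use the bound on $J'$. Otherwise $\ell(s)+\ell(t)\le C(t-s)$, and we use the bound on $J-E$. Either way, $|J(t)-J(s)|\le C(t-s)^\alpha$.

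If $\beta\in C^\alpha$, then $\Delta v\in C^\alpha$, and $v\in C^{2+\alpha}$ by classical Schauder theory [10, ch. 6]. Conversely, if $v\in C^{2+\alpha}$, then $\beta=-\Delta v/J$ is $C^\alpha$ along a gradient line ending at a point where $H>0$. ∎

We turn to higher orders. Let $\partial\Omega$ be smooth, and take $\Sigma=\partial\Omega$, so that $\rho=d$. For small $T$, define $h^0=0$, $y^0=1$ and
$$h^{j+1}=\int_0^s\frac{W[h^j]}{\sqrt{y^j}},\qquad y^{j+1}=1-\frac1{\omega(s)}\int_s^T\omega\,\mathcal H[h^j,y^j].$$
Each $h^j(x,\cdot)$ is obtained by quadratures from $F$ and a finite jet of $\partial\Omega$ at $x$. This extends the radial iteration of [7].

**Theorem 7.1.** *For each $j\ge1$ and all sufficiently small $T$,*
$$d=h^j(x,v)+O\Big(\frac{v}{F(u)}\Big(1+\int_{t_0}^uf\psi^j\Big)\Big).$$
*Suppose moreover that $f(t)\ge t^{1+\varepsilon}$ for large $t$, with $\varepsilon>0$, and define $v^j$ by $d=h^j(x,v^j)$. Then $u-\phi(v^j)\to0$ at the boundary, provided $j$ is large.*

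*Proof.* The functions $h^i$ and $y^i-1$ are $O(T)$ in every $C^m(\Sigma)$, so the first $j$ steps are well defined. Let $\mu=|\omega'|\,dt+\omega(T)\delta_T$, so that $\mu([s,T])=\omega(s)$, and put
$$\epsilon_i(s)=\frac1{\omega(s)}\int_{[s,T]}t^i\,d\mu(t).$$
Since $\epsilon_i'=b(\epsilon_i-s^i)\ge0$, monotonicity and Fubini's theorem give
$$\int_0^s\epsilon_i\le s\epsilon_i\le\epsilon_{i+1},\qquad \frac1\omega\int_s^T\omega\epsilon_i\le\epsilon_{i+1},\qquad \frac1\omega\le C\epsilon_i .$$

By (3), the pair $(h,y)$ is a fixed point of the iteration, up to the term $\omega(T)(y(\cdot,T)-1)/\omega(s)$. By Theorem 1.1, it is bounded in $C^m(\Sigma)$ for any given $m$, once $T$ is small. Induction, with a loss of two derivatives at each step, shows that $h-h^i$ and $y-y^i$ are $O(\epsilon_{i+1})$. One more integration gives $h-h^j=O(s\epsilon_j)$. This is the first assertion, since $\omega\epsilon_j\le C(1+\int_{t_0}^{\phi(s)} f\psi^j)$.

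Under the growth assumption, $\phi(s)=O(s^{-2/\varepsilon})$. As $\frac s2\sqrt{\omega(s)}\le\phi(s/2)-\phi(s)$, the function $\omega$ grows at most like a power of $1/s$. So $\omega\epsilon_j$ is bounded for large $j$. With $s=\min(v,v^j)$, we get
$$|u-\phi(v^j)|\le\sqrt{\omega(s)}\,|v-v^j|\le Cs/\sqrt{\omega(s)}\to0.\qquad∎$$

Finally, the restriction $k\ge2$ is necessary.

**Theorem 7.2.** *Let $\Omega$ be a bounded convex plane domain of class $C^{1+\alpha}$, which coincides with $\{z_2>|z_1|^{1+\alpha}\}$ near the origin. There are a nondecreasing $f$ and a solution of (1) whose level curves near $\partial\Omega$ are not bounded in $C^{1+\gamma}$ for any $\gamma>0$.*

*Proof.* On $(0,\infty)$, let $b=e^{1/s}$, $\omega=\exp(-\int_1^sb)$ and $\phi=\int_s^\infty\sqrt\omega$. Define $f$ by $f(\phi)=\frac12b\sqrt\omega$, and by $f=0$ on $(-\infty,0]$. It is nondecreasing, is $O(t)$ near $0$, and satisfies the Keller–Osserman condition. Hence (1) has a positive solution. Comparison with one-dimensional solutions in half-planes containing $\overline\Omega$ gives $v\le d$.

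Let $R=d(p)$ be small, let $\delta=3e^{-1/(4R)}$, and put
$$V=(1-\delta)\Big(R-\sqrt{|z-p|^2+\delta^2}\Big).$$
In $B(p,R)$ we have $v\le2R$, so $b(v)\ge9/\delta^2$. At a positive maximum of $V-v$, we would have
$$-2/\delta\le\Delta V\le\Delta v\le-b\delta/2,$$
which is false. Thus $0\le d-v\le Ce^{-1/(4d)}$. The curve $\{v=s\}$ is therefore within $O(s^N)$ of $\{d=s\}$, for every $N$.

Near the origin, $\{d=s\}$ is an even convex graph with a corner on the axis. The boundary points nearest to the corner have abscissas $\pm\xi\neq0$, where $\xi=s\sin\vartheta$ and $\tan\vartheta=(1+\alpha)\xi^\alpha$. The slopes at the corner are thus of size at least $cs^{\alpha/(1-\alpha)}$.

If the level curves were bounded in $C^{1+\gamma}$, with $0<\gamma\le1$, second differences of step $t$ would give
$$cs^{\alpha/(1-\alpha)}t\le Ct^{1+\gamma}+O(s^N).$$
This fails for $t=s^m$ when $m\gamma>\alpha/(1-\alpha)$ and $N$ is large. ∎

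## 8. Perspectives

The sign of $f$ at infinity is used throughout, in the form $b\ge0$. We do not know which oscillating, sign-changing nonlinearities still satisfy Theorem 1.1. Nor have we addressed the uniform analyticity of the level sets when $\partial\Omega$ is analytic. Sections 3 and 4 make no use of the blow-up of $u$, so they should also be useful for boundary layers in singularly perturbed Dirichlet problems.
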